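\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\atanh}{\operatorname{atanh}}
\newcommand{\asinh}{\operatorname{asinh}}
\newcommand{\GRG}{\mathrm{GRG}_N(\boldsymbol{w})}
\newcommand{\CM}{\mathrm{CM}_N(\boldsymbol{d})}
\newcommand{\CMtwo}{\mathrm{CM}_N(\mathbf{2})}
\newcommand{\CMonetwo}{\mathrm{CM}_N(\mathbf{1},\mathbf{2})}
\newcommand{\Pan}{\widetilde{P}_N}
\newcommand{\Uan}{\mathcal{U}^{\mathrm{an}}}
\newcommand{\bc}{\beta_c^{\mathrm{an}}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tchi}{\widetilde{\chi}}
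\newcommand{\convd}{\stackrel{\mathcal{D}}{\longrightarrow}}

\begin{document}

\title{A short proof of the annealed central limit theorems\\ for the Ising model on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giardin\`a, Giberti, van der Hofstad and Prioriello proved annealed central limit theorems for the total spin of the Ising model on three random graphs: the generalized random graph, the 2-regular configuration model, and the configuration model with degrees 1 and 2. We obtain all three from a single elementary argument, together with the thermodynamic limits, the critical temperature and the exponential law of large numbers. The averaged partition function is written exactly as an integral over one real variable. Jensen's inequality shows that the exponent has a unique non-degenerate maximum, and Laplace's method then gives the moment generating function of the total spin. No correlation inequality and no enumeration of components is needed. The same proof covers, in the whole uniqueness regime, every configuration model whose degrees converge in distribution and in second moment.
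\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

An Ising model on a random graph carries two kinds of randomness, that of the spins and that of the edges. In the \emph{annealed} state, the Boltzmann weight is averaged over the edges before it is normalized. Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP} showed that the total spin has Gaussian fluctuations in this state for three graph ensembles. Each ensemble has its own proof there, and the one for degrees 1 and 2 is long.

Our aim is to show that these theorems have a common cause. Up to a harmless correction, the annealed measure is a mixture, over one real parameter $y$, of independent spins in the fields $B+w_iy$, where $w_i$ is the weight or the degree of vertex $i$. The ensemble enters only through an explicit potential for $y$. The central limit theorem (CLT) thereby becomes a second-order Taylor expansion.

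\subsection{Random graph models}

We consider random graphs with vertex set $[N]=\{1,\dots,N\}$ and edge set $E_N$. Their law, and the corresponding expectation, are denoted by $Q_N$. Both models are built from deterministic numbers $w_1,\dots,w_N>0$, which may depend on $N$. We put $\ell_N=\sum_iw_i$ and let $W_N$ be the value of $w_i$ at a uniformly chosen $i\in[N]$. The following is assumed throughout.

\begin{cond}[Regularity]\label{cond}
There is a random variable $W$ such that $W_N\convd W$, $\E[W_N]\to\E[W]\in(0,\infty)$ and $\E[W_N^2]\to\E[W^2]<\infty$.
\end{cond}

In particular $(W_N^2)$ is uniformly integrable, and hence $\max_iw_i=o(\sqrt N)$.

\subsubsection{The generalized random graph}
In $\GRG$, the edges $\{i,j\}$ are present independently, with probabilities $w_iw_j/(\ell_N+w_iw_j)$. For this model we set
\[
\nu=\E[W^2]/\E[W],\qquad \bc=\asinh(1/\nu).
\]

\subsubsection{The configuration model}
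In $\CM$, the numbers $w_i=d_i$ are positive integers and $\ell_N$ is even. Vertex $i$ has $d_i$ half-edges, and the edges are given by a uniform pairing of all half-edges. Loops and multiple edges are kept. For this model we set
\[
\nu=\E[W(W-1)]/\E[W],\qquad
\bc=\begin{cases}\atanh(1/\nu)&\text{if }\nu>1,\\ \infty&\text{if }\nu\le1.\end{cases}
\]
Two cases are studied in \cite{GGHP}. In $\CMtwo$ all degrees are 2. In $\CMonetwo$, $\lfloor pN\rfloor$ vertices have degree 2 and the others have degree 1, where $p\in(0,1)$. Both satisfy Condition \ref{cond} and have $\nu\le1$.

\subsection{Annealed measure and thermodynamic quantities}

For $\sigma\in\{-1,1\}^N$, let $S_N=\sum_i\sigma_i$ be the total spin. At inverse temperature $\beta\ge0$ and external field $B\in\R$, the partition function and the annealed measure are
\[
Z_N(\beta,B)=\sum_\sigma \e^{\beta\sum_{(i,j)\in E_N}\sigma_i\sigma_j+BS_N},
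\qquad
\Pan(\sigma)=\frac{Q_N\big(\e^{\beta\sum_{(i,j)\in E_N}\sigma_i\sigma_j}\big)\,\e^{BS_N}}{Q_N(Z_N(\beta,B))}.
\]
We also write $\Pan(\cdot)$ for expectations. The annealed pressure, magnetization and susceptibility are
\[
\tpsi_N=\frac1N\log Q_N(Z_N(\beta,B)),\qquad
\tM_N=\frac1N\Pan(S_N),\qquad
\tchi_N=\frac1N\mathrm{Var}_{\Pan}(S_N).
\]

When $\beta=0$ the spins are i.i.d. Then these quantities equal $\log(2\cosh B)$, $\tanh B$ and $1/\cosh^{2}B$, and the exponential law of large numbers and the CLT are classical. From now on $\beta>0$, and the \emph{uniqueness regime} is
\[
\Uan=\{(\beta,B)\colon B\ne0\}\cup\{(\beta,0)\colon\beta<\bc\}.
\]
For $\CMtwo$ and $\CMonetwo$ it contains all parameter values.

\subsection{Results}

\subsubsection{Results for $\GRG$ and $\CM$}

Define the potential
\begin{equation}\label{V}
V(y)=\begin{cases}
\dfrac{y^2}{2\sinh\beta}-\dfrac{\cosh\beta-1}{2}&\text{for }\GRG,\\[3mm]
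\dfrac12\log\dfrac{\e^{\beta}\cosh 2y-\e^{-\beta}}{\sinh2\beta}&\text{for }\CM,
\end{cases}
\end{equation}
and the function
\begin{equation}\label{f}
f(y,B)=\E\big[\log\big(2\cosh(B+Wy)\big)\big]-\E[W]\,V(y).
\end{equation}
The next three theorems hold for both models.

\begin{theorem}[Thermodynamic limits]\label{thm-limits}
\leavevmode
\begin{itemize}
\item[(i)] For all $B\in\R$, $\ \tpsi_N(\beta,B)\to\tpsi(\beta,B):=\max_yf(y,B)$.
\item[(ii)] For $(\beta,B)\in\Uan$, the maximum is attained at a single point $y^*$. If $B=0$, then $y^*=0$. If $B\neq0$, then $y^*$ is the only solution with the sign of $B$ of
\begin{equation}\label{fixed}
\E[W\tanh(B+Wy)]=\E[W]\,V'(y).
\end{equation}
Moreover, $\tM_N\to\tM:=\E[\tanh(B+Wy^*)]=\partial_B\tpsi$.
\item[(iii)] The spontaneous magnetization $\lim_{B\downarrow0}\tM(\beta,B)$ is zero for $\beta\le\bc$ and positive for $\beta>\bc$. Thus $\bc$ is the annealed critical inverse temperature.
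\item[(iv)] For $(\beta,B)\in\Uan$, $\ \tchi_N\to\tchi=\partial_B^2\tpsi\in(0,\infty)$, where
\begin{equation}\label{chi}
\tchi:=\Big(\partial_B^2f-\frac{(\partial_y\partial_Bf)^2}{\partial_y^2f}\Big)(y^*,B).
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Annealed SLLN]\label{thm-slln}
For $(\beta,B)\in\Uan$ and $\varepsilon>0$, there is $L>0$ such that $\Pan(|S_N/N-\tM|\ge\varepsilon)\le\e^{-LN}$ for all large $N$.
\end{theorem}

\begin{theorem}[Annealed CLT]\label{thm-clt}
For $(\beta,B)\in\Uan$, under $\Pan$,
\[
\frac{S_N-\Pan(S_N)}{\sqrt N}\convd\mathcal N(0,\tchi).
\]
\end{theorem}

For $\GRG$, these are Theorems 1.1--1.3 of \cite{GGHP}, written in the variable $y=z\sqrt{\sinh\beta/\E[W]}$. Part (iii) also specifies that the spontaneous magnetization vanishes at $\bc$ itself, in agreement with \cite{DGGHP}. Since $\sinh x>\tanh x$ for $x>0$, the value $\asinh(1/\nu)$ lies strictly below the quenched value $\atanh(1/\nu)$ when $\nu>1$.

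\subsubsection{Results for $\CMtwo$ and $\CMonetwo$}

For these two graphs, \cite{GGHP} expresses the limits through the one-dimensional Ising model. We recover those expressions as well. The transfer matrix $\mathbf T=(\e^{\beta ss'+B(s+s')/2})_{s,s'=\pm1}$ has eigenvalues
\[
\lambda_\pm=\e^\beta\Big(\cosh B\pm\sqrt{\sinh^2B+\e^{-4\beta}}\Big)>0
\]
and unit eigenvectors $\mathbf e_\pm$, with $\mathbf e_+$ proportional to $(\e^{-\beta},\lambda_+-\e^{\beta+B})$. Put
\[
\omega=(\e^{B/2},\e^{-B/2}),\quad A_\pm=\frac{(\omega\cdot\mathbf e_\pm)^2}{\lambda_\pm},\quad a=\frac{A_-}{A_+},\quad r=\frac{\lambda_-}{\lambda_+},\quad \rho=\frac{1-p}2 .
\]
Let $\mathcal E(x,x')=(x+x')\log(x+x')-x\log x-x'\log x'$, with $0\log0=0$. For $(s,t)\in[0,\rho]\times[0,p]$, let
\[
H(s,t)=s\log(ar^2)+t\log r+2\mathcal E(s,\rho-s)+\mathcal E(t,p-t)-\mathcal E(s+t,\rho+p-s-t).
\]
Written out, $A_\pm$ and $H$ are the quantities of the same names in \cite{GGHP}.

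\begin{proposition}[Explicit formulas]\label{prop-explicit}
For $\CMtwo$,
\[
\tpsi=\log\lambda_+,\qquad
\tM=\frac{\sinh B}{(\sinh^2B+\e^{-4\beta})^{1/2}},\qquad
\tchi=\frac{\e^{-4\beta}\cosh B}{(\sinh^2B+\e^{-4\beta})^{3/2}}.
\]
For $\CMonetwo$, the function $H$ has a unique maximum point $(s^*,t^*)$, and
\begin{equation}\label{psi12}
\tpsi=\log\lambda_++\rho\log A_++H(s^*,t^*).
\end{equation}
\end{proposition}

Together with Theorems \ref{thm-limits}--\ref{thm-clt}, this gives Theorems 1.4--1.9 of \cite{GGHP}. In particular, the limiting variance for $\CMtwo$ is the one-dimensional susceptibility, which is also the quenched one \cite{GGHPq}. The variance $\sigma_2^2$ for $\CMonetwo$ is the second derivative in $B$ of \eqref{psi12}.

\subsection{Discussion}

\subsubsection{Earlier proofs}

For $\GRG$, the proof in \cite{GGHP} computes the pressure by the Hubbard--Stratonovich identity and Varadhan's lemma, with an error $\e^{o(N)}$ in the partition function. It then reaches the fluctuations through the GHS inequality and the argument of \cite{GGHPq}. For $\CMtwo$, it uses a recursion over cycle lengths. For $\CMonetwo$, it uses in addition a Poisson limit for the cycles, an enumeration of the lines, a two-dimensional discrete Laplace method with boundary estimates, and a separate argument at $B=0$. None of these steps is needed here, apart from the Hubbard--Stratonovich identity.

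Can \cite{Can} gave another proof for $\CMtwo$ and extended the CLT to all regular degrees, by approximating the solution of a recursion for random matchings. Building on this, Can, Giardin\`a, Giberti and van der Hofstad \cite{CGGH,CGGH2} found the pressure, the critical value and the equation \eqref{fixed} for general degrees. We have not found the CLT for general degrees in the literature; see the recent overview in \cite{ADS}. It was expected in \cite[Section 1.5.1]{GGHP}. Dommers and Eichelsbacher \cite{DE} used Stein's method to obtain a rate in the CLT for the inhomogeneous Curie--Weiss model, which approximates the annealed measure on $\GRG$.

\subsubsection{CLT proof strategy}

We determine $Q_N(Z_N(\beta,B+t/\sqrt N))$ up to a factor $1+o(1)$. This gives the moment generating function of $S_N/\sqrt N$ directly, so that convergence of the susceptibility is a consequence of the proof rather than an input.

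Several ingredients are borrowed. Proving limit theorems by a Gaussian transform and Laplace's method goes back to Ellis and Newman \cite{EN} for the Curie--Weiss model. The transform for $\GRG$ is the one in \cite{GGHP}. Writing the averaged partition function on graphs with given degrees as a Gaussian integral is a known device in physics, where it is combined with saddle-point calculations \cite{BCP,BJK,SS}. What we add is the exact one-variable formula common to both models, the control of its amplitude under Condition \ref{cond} alone, and the uniqueness argument of Lemma \ref{lem-max}.

Beyond calculus, we use two classical facts.
\begin{itemize}
\item[(F1)] \emph{Wick's formula} \cite{Iss}. For a centered Gaussian vector $(Y_1,\dots,Y_\ell)$ with $\ell$ even, $\E[Y_1\cdots Y_\ell]$ is the sum, over all pairings of $[\ell]$, of the product of the covariances of the pairs.
\item[(F2)] \emph{The continuity theorem} \cite{Cur}. If $\E[\e^{tX_N}]\to\e^{\chi t^2/2}$ for all $t\in\R$, then $X_N\convd\mathcal N(0,\chi)$. As the exponential moments are bounded, also $\E[X_N]\to0$ and $\mathrm{Var}(X_N)\to\chi$.
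\end{itemize}

\subsubsection{Paper organization}

Section \ref{sec-common} proves Theorems \ref{thm-limits}--\ref{thm-clt} subject to an integral formula. That formula is established for $\GRG$ in Section \ref{sec-grg} and for $\CM$ in Section \ref{sec-cm}. Section \ref{sec-explicit} proves Proposition \ref{prop-explicit}, which serves only to match the constants with those of \cite{GGHP}. Throughout, $\beta$ is fixed, and $C$ denotes constants that do not depend on $N$.

\section{Proofs common to both models}\label{sec-common}

Let $f_N$ be given by \eqref{f} with $W_N$ in place of $W$, so that
\[
\e^{Nf_N(y,B)}=\e^{-\ell_NV(y)}\prod_{i\in[N]}2\cosh(B+w_iy).
\]
The following proposition contains everything that depends on the ensemble.

\begin{proposition}[Integral formula]\label{prop-int}
In both models,
\begin{equation}\label{int}
Q_N(Z_N(\beta,B))=c_N\int_\R\e^{Nf_N(y,B)}g_N(y,B)\,dy,
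\end{equation}
where $c_N=\e^{o(N)}$ does not depend on $B$, and the following hold.
\begin{itemize}
\item[(a)] For all $y$ and $B$, $\ 0\le g_N(y,B)\le C$ and $g_N(y,B)\e^{f_N(y,B)}\le C\e^{|B|-|y|}$.
\item[(b)] For every bounded sequence $(y_N)$ and all $B,u,t\in\R$, we have $\liminf_Ng_N(y_N,B)>0$ and
\[
g_N\big(y_N+u/\sqrt N,\,B+t/\sqrt N\big)-g_N(y_N,B)\to0 .
\]
\item[(c)] $V$ is smooth and even. There is $b>0$ such that $V'\ge1$ on $[b,\infty)$ and $V'=\tanh v$ on $[0,b)$, where $v(0)=0$ and $v''>0$ on $(0,b)$. The number $\E[W^2]/\E[W]-V''(0)$ has the sign of $\beta-\bc$.
\end{itemize}
\end{proposition}

We record two simple consequences of our assumptions. First, by (c), both $f(\cdot,B)$ and $f_N(\cdot,B)$ are strictly increasing on $(-\infty,-b]$ and strictly decreasing on $[b,\infty)$. Hence they attain their maxima, and do so in $[-b,b]$.

Second, $f$ is of class $C^2$, and $f_N\to f$ locally uniformly together with all partial derivatives of order at most two. Indeed, these derivatives of $\log\cosh(B+wy)$ are continuous in $(w,y,B)$ and are bounded by $C(1+w^2)$ for bounded $(y,B)$, while $(W_N^2)$ is uniformly integrable.

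\subsection{The maximum point}

\begin{lemma}[Uniqueness and non-degeneracy]\label{lem-max}
If $(\beta,B)\in\Uan$, then $f(\cdot,B)$ has a unique maximum point $y^*$, which is as described in Theorem \ref{thm-limits}(ii), and $\partial_y^2f(y^*,B)<0$. For every $\beta$, the function $f(\cdot,0)$ has a unique maximum point $y_0$ in $[0,\infty)$, and $y_0>0$ if and only if $\beta>\bc$.
\end{lemma}

\begin{proof}
Since $f(-y,-B)=f(y,B)$, we may take $B\ge0$. For $y>0$ we then have $f(y,B)\ge f(-y,B)$, strictly if $B>0$. So it suffices to study $y\ge0$. Let $W^\star$ have the size-biased law of $W$, and put
\[
\tau=\tanh(B+W^\star y),\qquad m(y)=\E[\tau],\qquad h(y)=\atanh m(y).
\]
Then $\partial_yf=\E[W](m-V')$. This is negative on $[b,\infty)$, and equals $\E[W](\tanh h-\tanh v)$ on $[0,b)$.

The function $\varphi(x)=(1-x^2)\atanh x$ is concave on $[0,1)$, because $\varphi'(x)=1-2x\atanh x$ is decreasing. By $B\ge0$ and Jensen's inequality,
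\[
y\,m'(y)=\E[(1-\tau^2)W^\star y]\le\E[\varphi(\tau)]\le\varphi(m(y)).
\]
Dividing by $1-m^2$ gives $yh'\le h$. On the other hand, $yv'>v$ on $(0,b)$ by (c). Therefore
\[
\frac{d}{dy}\,\frac{h(y)-v(y)}{y}<0\qquad\text{on }(0,b).
\]
It follows that $\partial_yf$ has at most one zero in $(0,\infty)$, and that $h'<v'$, hence $\partial_y^2f<0$, at such a zero.

As $y\downarrow0$, the ratio $(h-v)/y$ tends to $+\infty$ if $B>0$, and to $\E[W^\star]-V''(0)$ if $B=0$. If $B>0$ or $\beta>\bc$, this limit is positive. Then the zero exists and is the unique maximum point in $[0,\infty)$. If $B=0$ and $\beta\le\bc$, then $\partial_yf<0$ on $(0,\infty)$, so that $0$ is the unique maximum point. Finally, $\partial_y^2f(0,0)=\E[W](\E[W^\star]-V''(0))$ is negative for $\beta<\bc$.
\end{proof}

\subsection{Asymptotics by Laplace's method}

\begin{lemma}[Asymptotics of the averaged partition function]\label{lem-laplace}
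Let $(\beta,B)\in\Uan$. There are numbers $\mu_N\to\tM$ and $\Gamma_N=\e^{Nf(y^*,B)+o(N)}$ such that, for every $t\in\R$,
\[
Q_N\big(Z_N(\beta,B+t/\sqrt N)\big)=\Gamma_N\,\e^{t\sqrt N\mu_N+\tchi t^2/2}\,(1+o(1)).
\]
\end{lemma}

\begin{proof}
Let $y_N$ be a maximum point of $f_N(\cdot,B)$. By locally uniform convergence and Lemma \ref{lem-max}, $y_N\to y^*$. Hence
\[
\mu_N:=\partial_Bf_N(y_N,B)\to\partial_Bf(y^*,B)=\tM.
\]
Let $\kappa=-\partial_y^2f(y^*,B)>0$ and $B_N=B+t/\sqrt N$. Substituting $y=y_N+u/\sqrt N$ in \eqref{int} gives
\begin{equation}\label{rescaled}
Q_N(Z_N(\beta,B_N))=\frac{c_N}{\sqrt N}\,\e^{Nf_N(y_N,B)+t\sqrt N\mu_N}\int_\R\e^{\Phi_N(u)}g_N(y_N+u/\sqrt N,B_N)\,du,
\end{equation}
where
\[
\Phi_N(u)=N\big[f_N(y_N+u/\sqrt N,B_N)-f_N(y_N,B)\big]-t\sqrt N\mu_N .
\]

\paragraph{The main contribution.}
Since $\partial_yf_N(y_N,B)=0$, Taylor's formula gives
\[
\Phi_N(u)=\tfrac12u^2\,\partial_y^2f_N+ut\,\partial_y\partial_Bf_N+\tfrac12t^2\,\partial_B^2f_N,
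\]
with the derivatives evaluated on the segment from $(y_N,B)$ to $(y_N+u/\sqrt N,B_N)$. For fixed $u$, this converges to the same expression $\Phi(u)$ formed with the derivatives of $f$ at $(y^*,B)$. For a small enough $\delta>0$ and all large $N$, it also gives
\[
\Phi_N(u)\le-\kappa u^2/4+C(1+|u|)\qquad\text{for }|u|\le\delta\sqrt N.
\]
By (a), (b) and dominated convergence, the part of the integral in \eqref{rescaled} with $|u|\le\delta\sqrt N$, divided by $g_N(y_N,B)$, converges to
\[
\int_\R\e^{\Phi(u)}du=\sqrt{2\pi/\kappa}\;\e^{\tchi t^2/2}.
\]

\paragraph{The tails.}
By uniqueness of $y^*$, locally uniform convergence and monotonicity outside $[-b,b]$, there is $\eta>0$ such that $f_N(y,B)\le f_N(y_N,B)-\eta$ for $|y-y_N|>\delta$ and large $N$. As $|\partial_Bf_N|\le1$, for such $y$,
\[
f_N(y,B_N)\le f_N(y_N,B)-\eta+|t|/\sqrt N.
\]
Apply this to $N-1$ of the $N$ factors $\e^{f_N(y,B_N)}$, and apply (a) to the last one. The part of the integral in \eqref{rescaled} with $|u|>\delta\sqrt N$ is then at most $C\sqrt N\,\e^{-(N-1)\eta+2|t|\sqrt N}=o(1)$.

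The lemma follows with $\Gamma_N=c_N\,g_N(y_N,B)\sqrt{2\pi/(\kappa N)}\,\e^{Nf_N(y_N,B)}$.
\end{proof}

\subsection{Annealed CLT, thermodynamic limits and SLLN: Proofs of Theorems \ref{thm-limits}--\ref{thm-clt}}

\begin{proof}[Proof of Theorem \ref{thm-clt}]
Let $X_N=(S_N-N\mu_N)/\sqrt N$. By Lemma \ref{lem-laplace}, used at $t$ and at $0$,
\[
\Pan(\e^{tX_N})=\e^{-t\sqrt N\mu_N}\,\frac{Q_N(Z_N(\beta,B+t/\sqrt N))}{Q_N(Z_N(\beta,B))}\longrightarrow\e^{\tchi t^2/2}.
\]
By (F2), $X_N\convd\mathcal N(0,\tchi)$ and $\Pan(X_N)\to0$. So $X_N-\Pan(X_N)$ has the same limit, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limits}]
Lemma \ref{lem-laplace} with $t=0$ gives (i) for $B\ne0$. The case $B=0$ follows because $\tpsi_N$ and $\max_yf(y,\cdot)$ are 1-Lipschitz in $B$.

Let $(\beta,B)\in\Uan$. The convergence of the mean and variance of $X_N$ gives $\tM_N\to\tM$ and $\tchi_N\to\tchi$. Also $\tchi\ge\partial_B^2f(y^*,B)>0$. As $B'\to B$, the maximum point of $f(\cdot,B')$ tends to $y^*$, by compactness and uniqueness. It is a zero of $\partial_yf$. By the implicit function theorem it is therefore a $C^1$ function of $B'$ near $B$, with derivative $-\partial_y\partial_Bf/\partial_y^2f$. Differentiating $\tpsi=f(y^*,B)$ once and twice gives $\partial_B\tpsi=\tM$ and $\partial_B^2\tpsi=\tchi$. With Lemma \ref{lem-max}, this proves (ii) and (iv).

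As $B\downarrow0$, every limit point of $y^*\in[0,b]$ maximizes $f(\cdot,0)$, so $y^*\to y_0$. Thus $\tM\to\E[\tanh(Wy_0)]$, and (iii) follows from Lemma \ref{lem-max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-slln}]
Since $\partial_B\tpsi=\tM$, there is $s>0$ such that $\tpsi(\beta,B\pm s)-\tpsi(\beta,B)\mp s\tM<s\varepsilon/2$ for both signs. By Markov's inequality and Theorem \ref{thm-limits}(i), for large $N$,
\[
\Pan\big(\pm(S_N/N-\tM)\ge\varepsilon\big)\le\e^{N[\tpsi_N(\beta,B\pm s)-\tpsi_N(\beta,B)\mp s\tM-s\varepsilon]}\le\e^{-Ns\varepsilon/2}.
\]
Take $L=s\varepsilon/3$.
\end{proof}

\section{Proofs for $\GRG$}\label{sec-grg}

In this section we prove Proposition \ref{prop-int} for the generalized random graph.

\paragraph{The integral formula.}
Put $x_{ij}=w_iw_j/\ell_N$. By independence of the edges,
\[
Q_N\big(\e^{\beta\sum_{(i,j)\in E_N}\sigma_i\sigma_j}\big)
=\prod_{i<j}\frac{1+x_{ij}\e^{\beta\sigma_i\sigma_j}}{1+x_{ij}}
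=\exp\Big(\sum_{i<j}x_{ij}(\e^{\beta\sigma_i\sigma_j}-1)+R_N(\sigma)\Big).
\]
Since $|\log(1+x)-x|\le x^2/2$ for $x\ge0$, the remainder $R_N$ is a sum over $i<j$ of functions of $\sigma_i\sigma_j$ bounded by $Cx_{ij}^2$. By Condition \ref{cond}, $\sum_jx_{ij}^2\le Cw_i^2/N$. Writing $\sigma^i$ for $\sigma$ with spin $i$ flipped, we get
\begin{equation}\label{R}
|R_N(\sigma)|\le C,\qquad |R_N(\sigma)-R_N(\sigma^i)|\le Cw_i^2/N.
\end{equation}
Next, $\e^{\beta\sigma_i\sigma_j}=\cosh\beta+\sigma_i\sigma_j\sinh\beta$ gives
\[
\sum_{i<j}x_{ij}(\e^{\beta\sigma_i\sigma_j}-1)
=\frac{\cosh\beta-1}{2}\,\ell_N+\frac{\sinh\beta}{2\ell_N}\Big(\sum_iw_i\sigma_i\Big)^2-\frac{\e^\beta-1}{2}\sum_ix_{ii}.
\]
The last term is bounded and does not depend on $\sigma$. The first term identifies the constant $\alpha(\beta)$ of \cite{GGHP} as $\E[W](\cosh\beta-1)/2$. We linearize the square by the Hubbard--Stratonovich identity $\e^{\gamma x^2/2}=(2\pi\gamma)^{-1/2}\int\e^{xy-y^2/(2\gamma)}dy$, with $\gamma=\sinh\beta/\ell_N$. This yields
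\[
Q_N(Z_N(\beta,B))=c_N\int_\R\e^{-\ell_NV(y)}\sum_\sigma\e^{\sum_i(B+w_iy)\sigma_i}\,\e^{R_N(\sigma)}\,dy,
\]
with $c_N$ of order $\sqrt N$ and independent of $B$. This is \eqref{int}, where $g_N(y,B)$ is the expectation of $\e^{R_N}$ for independent spins with means $\tanh(B+w_iy)$.

\paragraph{The amplitude.}
By \eqref{R}, $g_N$ lies between two positive constants. Also
\[
f_N(y,B)\le\log2+|B|+\E[W_N](|y|-V(y))\le C+|B|-|y|,
\]
because $V$ grows quadratically. This proves (a).

The expectation $g_N$ is an affine function of the mean of spin $i$. Its slope is at most $\max_\sigma|\e^{R_N(\sigma)}-\e^{R_N(\sigma^i)}|\le Cw_i^2/N$ in absolute value. Therefore
\[
\big|g_N(y+u/\sqrt N,B+t/\sqrt N)-g_N(y,B)\big|
\le C\sum_i\frac{w_i^2}{N}\,\frac{|t|+w_i|u|}{\sqrt N}
\le C\,\frac{|t|+|u|\max_iw_i}{\sqrt N}.
\]
The right-hand side tends to zero, which proves (b).

\paragraph{The potential.}
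Here $V'(y)=y/\sinh\beta$. So (c) holds with $b=\sinh\beta$ and $v(y)=\atanh(y/b)$, and $\E[W^2]/\E[W]-V''(0)=\nu-1/\sinh\beta$. \qed

\section{Proofs for $\CM$}\label{sec-cm}

\subsection{Integral formula: Proof of Proposition \ref{prop-int}}

\paragraph{The sum over pairings.}
Write $\ell=\ell_N$. For $\beta>0$, the matrix $\mathbf K=(\e^{\beta ss'})_{s,s'=\pm1}$ is positive definite, with determinant $2\sinh2\beta$. Let $(X_{+},X_{-})$ be a centered Gaussian vector with covariance $\mathbf K$. Attach the variable $X_{\sigma_i}$ to each half-edge of vertex $i$. The $(\ell-1)!!$ pairings are equally likely, so (F1) gives
\begin{equation}\label{wick}
Q_N\big(\e^{\beta\sum_{(i,j)\in E_N}\sigma_i\sigma_j}\big)=\frac1{(\ell-1)!!}\,\E\Big[\prod_iX_{\sigma_i}^{d_i}\Big].
\end{equation}

\paragraph{Reduction to one variable.}
As $\ell$ is even, the expectation is twice the integral over the half-plane $x_+>0$. Parametrize its two quadrants by $x=(s\e^y,\pm s\e^{-y})$, with $s>0$ and $y\in\R$. The Jacobian is $2s$, and
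\[
x\cdot\mathbf K^{-1}x=s^2q_\pm(y),\qquad\text{where}\quad q_\pm(y)=\frac{\e^\beta\cosh2y\mp\e^{-\beta}}{\sinh2\beta}.
\]
The monomial in \eqref{wick} equals $s^\ell\e^{y\sum_id_i\sigma_i}$ on the upper quadrant, and has the extra factor $\prod_i\sigma_i^{d_i}$ on the lower one. Since $\int_0^\infty s^{\ell+1}\e^{-qs^2/2}ds=\ell!!\,q^{-\ell/2-1}$, the right-hand side of \eqref{wick} is
\[
c_N\int_\R\e^{y\sum_id_i\sigma_i}\Big(q_+^{-\ell/2-1}+q_-^{-\ell/2-1}\prod_i\sigma_i^{d_i}\Big)dy,
\qquad c_N=\frac{2}{\pi\sqrt{2\sinh2\beta}}\,\frac{\ell!!}{(\ell-1)!!}.
\]
Here $c_N=\e^{o(N)}$, because $1\le\ell!!/(\ell-1)!!\le\ell$. Multiply by $\e^{BS_N}$ and sum over $\sigma$. As $q_+=\e^{2V}$, we obtain \eqref{int} with
\[
g_N(y,B)=\frac1{q_+(y)}\Big[1+\Big(\frac{q_+(y)}{q_-(y)}\Big)^{\ell/2+1}\prod_{i\colon d_i\text{ odd}}\tanh(B+d_iy)\Big].
\]

\paragraph{The amplitude.}
We have $\e^{2|y|}/C\le q_+(y)<q_-(y)$. Hence $0\le g_N\le C\e^{-2|y|}$ and $V(y)\ge|y|-C$, so that $f_N\le|B|+C$. This proves (a). Moreover, $g_N\to1/q_+$ uniformly for bounded $y$ and all $B$, which proves (b).

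\paragraph{The potential.}
Here $V'(y)=\sinh2y/(\cosh2y-\e^{-2\beta})$, which is at least 1 for $y\ge b:=\beta$. For $0\le y<\beta$ we have $V'=\tanh v$, where
\[
v(y)=\frac12\log\frac{\e^{2y}-\e^{-2\beta}}{\e^{-2y}-\e^{-2\beta}}=y+\frac12\log\frac{\sinh(\beta+y)}{\sinh(\beta-y)}.
\]
Then $v(0)=0$, and $2v''(y)=1/\sinh^{2}(\beta-y)-1/\sinh^{2}(\beta+y)>0$ on $(0,\beta)$. Finally, $V''(0)=v'(0)=1+\coth\beta$, so that $\E[W^2]/\E[W]-V''(0)=\nu-\coth\beta$. This proves (c). \qed

\medskip
Theorems \ref{thm-limits}--\ref{thm-clt} are now completely proved.

\subsection{Degrees 1 and 2: Proof of Proposition \ref{prop-explicit}}\label{sec-explicit}

We treat $\CMtwo$ as the case $p=1$.

\paragraph{Diagonalization.}
Put $\xi=(\e^{y+B/2},\e^{-y-B/2})/\sqrt{q_+(y)}$. As $y$ varies, $\xi$ runs over the part of the ellipse $\xi\cdot\mathbf T^{-1}\xi=1$ in the open positive quadrant, and
\[
f(y,B)=(1-p)\log|\omega\cdot\xi|+p\log|\xi|^2.
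\]
We may maximize over the whole ellipse instead. Indeed, replacing the coordinates of $\xi$ by their absolute values does not decrease the right-hand side and does not increase $\xi\cdot\mathbf T^{-1}\xi$. Scaling back out to the ellipse can only increase the right-hand side further.

The points of the ellipse are $\pm\sqrt{\lambda_+\theta}\,\mathbf e_+\pm\sqrt{\lambda_-(1-\theta)}\,\mathbf e_-$ with $\theta\in[0,1]$. Choosing the best signs, we find $\tpsi=\log\lambda_++\rho\log A_++\max_\theta G(\theta)$, where
\[
G(\theta)=2\rho\log\Big(\sqrt\theta+\sqrt{ar^2(1-\theta)}\Big)+p\log\big(\theta+r(1-\theta)\big).
\]
For $p=1$ we have $\rho=0$ and $\max G=G(1)=0$, since $r<1$. So $\tpsi=\log\lambda_+$, and differentiation gives $\tM$ and $\tchi$.

\paragraph{The function $H$.}
Let $p\in(0,1)$. We use the elementary identities
\begin{align*}
c\log(x+x')&=\max_{0\le s\le c}\big[\mathcal E(s,c-s)+s\log x'+(c-s)\log x\big],\\
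-\mathcal E(x,x')&=\max_{0\le\theta\le1}\big[x\log(1-\theta)+x'\log\theta\big].
\end{align*}
Applied to both terms of $G$, the first shows that $G(\theta)$ is the maximum over $(s,t)\in[0,\rho]\times[0,p]$ of
\begin{multline*}
s\log(ar^2)+t\log r+2\mathcal E(s,\rho-s)+\mathcal E(t,p-t)\\
+(s+t)\log(1-\theta)+(\rho+p-s-t)\log\theta .
\end{multline*}
By the second, the maximum of this expression over $\theta$ is $H(s,t)$. Hence $\max G=\max H$, which is \eqref{psi12}. The function $G$ is strictly concave, so its maximum point is unique. At that $\theta$ the optimal $(s,t)$ is unique too. Thus $H$ has a unique maximum point. \qed

\medskip
The formula of \cite{GGHP} for the magnetization on $\CMonetwo$ also follows. For $B\ne0$, the vector $\omega$ is not an eigenvector of $\mathbf T$, so $a>0$. With $(s^*,t^*)$ frozen, the right-hand side of \eqref{psi12} is then a differentiable lower bound on $\tpsi$ that touches it at $B$. Hence
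\[
\tM=\partial_B\log\lambda_++\rho\,\partial_B\log A_++s^*\,\partial_B\log(ar^2)+t^*\,\partial_B\log r .
\]
For $B=0$ we have $\tM=0$, and \eqref{chi} gives $\tchi=1+(1+p)/(\coth\beta-\nu)$ with $\nu=2p/(1+p)$.

\end{document}
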